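\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newenvironment{claim}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newcommand{\sect}[1]{\par\bigskip\noindent{\large\bfseries #1}\par\nobreak\smallskip}
\newcommand{\subsect}[1]{\par\medskip\noindent{\bfseries #1}\par\nobreak\smallskip}
\newcommand{\itm}[1]{\par\smallskip\noindent\textup{#1}\ }

\title[Optimal bounds for orbifold jet differentials]{On the optimal bounds for the existence of orbifold jet differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D=\sum(1-1/\rho_j)\Delta_j$ be a simple normal crossing orbifold divisor on $\PP^n$, with $\deg\Delta_j=d_j$. For large $n$, we prove that $(\PP^n,D)$ carries negatively twisted jet differentials of order $k$ whenever $\sum\min(d_j,\rho_j-1,k)\ge 7n\log n/\log\log n$, and that this bound is optimal up to an absolute constant. The bounds of Campana, Darondeau, Demailly and Rousseau were superexponential in $n$. For equal degrees and equal integral ramification numbers, we find the degree threshold up to absolute constants, outside a critical window. For a smooth boundary of large degree, we obtain existence in the whole possible range $\rho>n$. Existence comes from a count of polynomials vanishing along a complete intersection. Optimality comes from a maximum principle on the jet spaces of random hypersurfaces.

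\smallskip\noindent
{\sc Keywords.} Orbifold, jet differential, entire curve, complete intersection, random polynomial, vanishing theorem.

\smallskip\noindent
{\sc MSC classification 2020.} 32Q45, 32H30, 14M10.
\end{abstract}

\maketitle

\sect{0. Introduction and main statements}

We study how large an orbifold divisor on projective space must be in order to force the existence of jet differentials vanishing on an ample divisor. Throughout, $n\ge2$ and
\[
D=\sum_{j=1}^N\Big(1-\frac1{\rho_j}\Big)\Delta_j,\qquad \rho_j\in{}]1,\infty],
\]
where the $\Delta_j=\{F_j=0\}\subset\PP^n$ are smooth hypersurfaces of degrees $d_j$ with normal crossings. We put $\theta_{j,s}=(1-s/\rho_j)_+$ and $H_k=1+\frac12+\dots+\frac1k$. The following sheaves are those of [CDR20] and [CDDR24].

\begin{claim}{0.1. Definition}
Take local coordinates in which the branches of $D$ are $\{z_i=0\}$, $1\le i\le p$, with ramification numbers $\rho_i$. The sheaf $E_{k,m}\langle D\rangle$ of orbifold jet differentials of order $k$ and weight $m$ is freely generated by the monomials
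\[
\prod_{i\le p}z_i^{-\beta_i}\prod_{s=1}^k\prod_{i}\big(z_i^{(s)}\big)^{\alpha_{s,i}},\qquad
\sum_{s,i}s\,\alpha_{s,i}=m,\quad
\beta_i=\Big\lfloor\sum_s\alpha_{s,i}\Big(1-\frac s{\rho_i}\Big)_+\Big\rfloor .
\]
We say that $D$ is $k$-big if $H^0(\PP^n,E_{k,m}\langle D\rangle\otimes\cO(-1))\ne0$ for some $m$.
\end{claim}

The sheaf does not depend on the coordinates [CDDR24, 1.21], and $k$-bigness persists when $k$ or the $\rho_j$ increase. The powers of one section have large weight $m$ and twist $\cO(-m\tau)$ for a fixed $\tau>0$. They annihilate every orbifold entire curve [CDDR24, 0.7].

Campana, Darondeau, Demailly and Rousseau [CDDR24, Theorem 0.8] gave two sufficient conditions for $k$-bigness. When $d_j=d$ and $\rho_j\ge\rho$, they read
\begin{gather}
k\ge n,\quad\rho>n,\quad N\min(\rho,d)\prod_{s=1}^n\Big(1-\frac s\rho\Big)>2c_n,\tag{0.2a}\\
k\ge1,\quad N\ge n,\quad N\min(\rho,d)\Big(1-\frac1\rho\Big)^n>2^n(2n-1)\,n^n,\tag{0.2b}
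\end{gather}
where $c_n=n(n^2+n-1)\,n!\,(H_n+n^{-3})^{n-1}$. Our main result needs no separate hypothesis on $N$ or on the $\rho_j$, and its constant has the best possible growth. Set
\[
\sigma_k(D)=\sum_{j=1}^N\min(d_j,\ \rho_j-1,\ k).
\]

\begin{claim}{0.3. Theorem}
There are absolute constants $c>0$ and $n_0$ with the following properties.
\itm{(a)} $D$ is $k$-big if $\sigma_k(D)\ge60\,nH_k$. It is also $k$-big if $n\ge n_0$ and
\[
\sigma_k(D)\ge 7\,\frac{n\log n}{\log\log n}.
\]
\itm{(b)} For every $n\ge n_0$ there is a smooth hypersurface $\Delta\subset\PP^n$ of degree $d\ge c\,n\log n/\log\log n$ such that $(1-\frac1{d+1})\Delta$ is not $k$-big for any $k$.
\itm{(c)} If the $\rho_j$ are integers or $\infty$ and $\sigma_k(D)<n$, then $D$ is not $k$-big when the $\Delta_j$ are very general.
\end{claim}

In the setting of (0.2) we can say more precisely where the transition takes place.

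\begin{claim}{0.4. Theorem}
Assume that $d_j=d$ and $\rho_j=\rho\in\{2,3,\dots,\infty\}$ for all $j$, and put $\kappa=\min(k,\rho-1)$. If $N\kappa<n$, then $D$ is never $k$-big. If $N\kappa\ge10n$, or if $N=1$ and $\kappa\ge2n$, put
\[
t_{n,N,\kappa}=n\Big(1+\frac{\log\kappa}{\log(N\kappa/n)}\Big).
\]
Then, for suitable absolute constants $0<c<C$,
\itm{(a)} every $D$ with $Nd\ge C\,t_{n,N,\kappa}$ is $k$-big;
\itm{(b)} a very general $D$ with $Nd\le c\,t_{n,N,\kappa}$ is not $k$-big.
\end{claim}

The next statement gives explicit constants. It also covers the extreme cases $k=n$, $N=1$ and $k=1$, $N=n$ allowed by (0.2).

\begin{claim}{0.5. Theorem}
Let $\rho=\min\rho_j$. Each of the following conditions implies that $D$ is $k$-big.
\itm{(a)} $n\le k<\rho$ and, with $q=k-n+1$,
\[
\sum_jd_j\cdot\prod_{s=1}^k\Big(1-\frac s\rho\Big)^{1/q}\ge4(n+1)H_k\,\frac{k(k+1)}{q^2}.
\]
\itm{(b)} $k\le\rho-1$ and $\displaystyle\sum_jd_j\cdot\big(\log(k/n)-2\big)\ge(n+1)H_k$.
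\itm{(c)} $k\ge1$ and $\displaystyle\sum_j\frac{\rho_j-1}{\rho_j+1}>3n-1$.
\itm{(d)} $kN\ge n$ and $\displaystyle\frac n\rho+\frac{(n+1)H_k}{\min d_j}\le\frac1{4nk}$.
\end{claim}

For $k=n$, condition (a) is $\sum d_j\cdot\prod_{s\le n}(1-s/\rho)\ge4n(n+1)^2H_n$. This contains part (a) of [CDDR24, Theorem 0.8] for $n\ge3$. The factor $\min_j(\rho_j/d_j)$ occurring there has disappeared, so that a smooth boundary of large degree is $n$-big for every $\rho>n$. By (c) and (d), the inequality in (0.2b) can be replaced by $N\min(\rho,d)(1-1/\rho)\ge24n^2(2n+1)$. By (b), a total degree $(2+o(1))n$ suffices when $\rho-1\ge k=n^2$, and the least possible total degree $n+2$ suffices when $\rho-1\ge k=(21n)^{n+2}$.

We now compare with other work. Campana, Darondeau and Rousseau [CDR20] proved that a smooth boundary with $\rho\le n$ has no jet differentials, so the range $\rho>n$ is optimal. On $\PP^2$ they obtained existence for $\rho\ge5$, with degree bounds that are smaller than ours; Theorem 0.5 adds the range $2<\rho<5$. They conjectured that the right condition on $\PP^n$ is $d(1-n/\rho)>n+1$. By 0.5~(a), this is sufficient up to a factor depending only on $n$. By 0.3~(b), that factor is unbounded.

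For hyperplanes of multiplicity $\rho\ge3$, Darondeau and Rousseau [DR20] proved $1$-bigness when $N\ge2n(\frac{2n}{\rho-2}+1)$, which is quadratic in $n$ for fixed $\rho$. See also [Der24] for $\rho\ge2n$. Condition 0.5~(c) asks only for $9n-2$ components, of any degrees and of multiplicity $2$. Brotbek and Deng [BD19] treated general hypersurfaces of superexponential degree and multiplicity. For compact hypersurfaces, existence in order $n$ is due to Diverio [Div09], with polynomial degree bounds in [BK24] and [Cad24]. Existence in the optimal degree and in high order is due to Merker [Mer15] and Demailly [Dem11].

Our proofs do not use Morse inequalities. The existence statements of 0.3 and 0.4 rest on the following criterion, a special case of Proposition 3.1.

\begin{claim}{0.6. Existence criterion}
$D$ is $k$-big if, for some $\alpha>0$,
\[
\sum_{j=1}^N\sum_{s=1}^k\frac{d_j\,\theta_{j,s}}{s+4\alpha d_j}>\frac{n-1}\alpha+(n+1)\sum_{s=1}^k\frac1{s+\alpha}.
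\]
\end{claim}

In \S1 we view jet differentials as functions of negative degree on an open subset of an affine complete intersection. This combines the root coverings of [CDR20] and [DR20] with the homogeneous description of jet differentials used by Etesse [Ete23]. In \S2 we construct an auxiliary polynomial whose order of vanishing exceeds its degree. The count is in the spirit of Siu's construction [Siu15] and of the filtrations of Corvaja and Zannier [CZ04]. The existence theorems follow in \S3. In \S4 we reduce the vanishing theorems to a pseudoconcavity property. We verify it in \S5 for random polynomials in Kostlan's model [Kos93].

Three points are left open. We do not determine the best absolute constants. In the window $n\le N\kappa<10n$ we have only the partial answers stated above. For unequal data we prove that the uniform bound 0.3~(a) is optimal, but we do not locate the threshold for each choice of the $d_j$ and $\rho_j$.

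\sect{1. Orbifold jet differentials as homogeneous functions}

In \S\S1--3 the $\Delta_j$ may be reducible, provided that $\sum\Delta_j$ is a reduced simple normal crossing divisor. We may thus group components having the same ramification number.

\subsect{1.A. Jets on the affine cone}

Write a $k$-jet in $\C^{n+1}$ as $x(t)=x_0+x_1t+\dots+x_kt^k$. The coordinates of $x_s$ have degree $1$ and weight $s$. Expand $F_j(x(t))=\sum_sF_{j,s}t^s$. Then $F_{j,s}$ has degree $d_j$ and weight $s$, and for $1\le s\le k$
\begin{equation}
F_{j,s}=dF_j(x_0)\cdot x_s+(\text{a polynomial in }x_0,\dots,x_{s-1}).\tag{1.1}
\end{equation}
Let $\widehat D$ be the inverse image of $D$ in $\C^{n+1}\smallsetminus\{0\}$.

\begin{claim}{1.2. Lemma}
$D$ is $k$-big if and only if $(\C^{n+1}\smallsetminus\{0\},\widehat D)$ has a nonzero orbifold jet differential of order $k$ that is homogeneous of negative degree.
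\end{claim}

\begin{proof}
A section of $E_{k,m}\langle D\rangle\otimes\cO(-1)$ pulls back to a jet differential of degree $-1$. Conversely, let $P\ne0$ have degree $-e<0$ and the least possible weight $m$. For $g(t)=1+g_1t+\dots+g_kt^k$, expand $P(gx)=\sum_\mu g^\mu P_\mu(x)$. Locally the punctured cone is the product of an open subset of $\PP^n$ with $\C^*$, and multiplication by $g$ only changes the derivatives of the $\C^*$ coordinate. Hence each $P_\mu$ is an orbifold jet differential. It has degree $-e$ and weight $m-\sum s\mu_s$, so $P_\mu=0$ for $\mu\ne0$.

Therefore $P(gx)=g(0)^{-e}P(x)$ for every invertible $g(t)$. This means that $P$ descends to a nonzero section of $E_{k,m}\langle D\rangle\otimes\cO(-e)$. Multiply it by a form of degree $e-1$.
\end{proof}

\subsect{1.B. A complete intersection model}

Assume here that the $\rho_j$ are rational, and choose an integer $p\ge1$ such that all $p\theta_{j,s}$ are integers. Let $\Omega\subset\C^{n+1}\smallsetminus\{0\}$ be the complement of the singular locus of $\{\prod F_j=0\}$. Introduce variables $w_j$ of degree $d_j/p$ and $y_{j,s}$ of degree $d_j(1-\theta_{j,s})$. The polynomials
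\begin{equation}
G_{j,0}=F_{j,0}-w_j^p,\qquad G_{j,s}=F_{j,s}-w_j^{p\theta_{j,s}}y_{j,s}\quad(1\le s\le k)\tag{1.3}
\end{equation}
are homogeneous of degree $d_j$. Let $U$ be their common zero set over $\{x_0\in\Omega\}$. At a point of $U$ at most one $w_j$ vanishes, and then $dF_j(x_0)\ne0$. By (1.1), the differentials of the $G_{j,s}$ are independent along $U$.

\begin{claim}{1.4. Lemma}
If $U$ carries a nonzero regular function that is homogeneous of negative degree, then $D$ is $k$-big.
\end{claim}

\begin{proof}
The group of $N$-tuples of $p$-th roots of unity acts on $U$ by $w_j\mapsto\omega_jw_j$, $y_{j,s}\mapsto\omega_j^{-p\theta_{j,s}}y_{j,s}$. Some elementary symmetric function $P$ of the conjugates of the given function is nonzero. It is invariant and has negative degree. Over $\{\prod F_{j,0}\ne0\}$, the variety $U$ is an \'etale Galois cover of the jet space. Hence $P\in\C[x][1/\prod F_{j,0}]$.

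Near a point of $\Omega$ where $F_j=0$, take coordinates $z_0=F_j,z_1,\dots,z_n$. Then $w_j$, the $y_{j,s}$, and $z_1,\dots,z_n$ with their derivatives are coordinates on each sheet of $U$. We have $z_0=w_j^p$ and $z_0^{(s)}=s!\,w_j^{p\theta_{j,s}}y_{j,s}$. Distinct jet monomials remain distinct under this substitution, so the regularity of $P$ is exactly the pole condition of 0.1. Thus $P$ is an orbifold jet differential on $\Omega$. It extends to the punctured cone, because the sheaves are locally free and the complement of $\Omega$ has codimension at least $2$. Apply Lemma 1.2 to a nonzero weight component of $P$.
\end{proof}

\subsect{1.C. Semicontinuity}

\begin{claim}{1.5. Lemma}
Fix $k$, the $d_j$ and the $\rho_j$. If one simple normal crossing divisor with these data is not $k$-big, then a very general one is not $k$-big.
\end{claim}

\begin{proof}
Fix $m$. A section of $E_{k,m}\langle D\rangle\otimes\cO(-1)$ is a quotient $Q/\prod F_j^m$, where $Q$ lies in the fixed finite dimensional space $H^0(\PP^n,E_{k,m}\langle0\rangle\otimes\cO(m\sum d_j-1))$. The condition on $Q$ is that finitely many Taylor coefficients vanish at every smooth point of $\bigcup\Delta_j$. These points form a smooth family over the space of the $F=(F_j)$, so the failure of the condition is Zariski open in $(F,[Q])$. By properness, the $F$ admitting a nonzero section form a closed set. By assumption it is a proper subset for each $m$.
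\end{proof}

\sect{2. Polynomials of high order along a complete intersection}

Consider variables $z_0,\dots,z_M$. Give $z_i$ a rational \emph{degree} $e_i\ge0$ and a real \emph{height} $\eta_i>0$. The height of a polynomial is the maximum of $\eta\cdot\mu$ over its monomials $z^\mu$. Let $G_1,\dots,G_q$ be homogeneous for the degree, and let $\eta'_l>0$ be an upper bound for the height of $G_l$.

Let $Z$ be a Zariski open subset of $\{G_1=\dots=G_q=0\}$, stable under the homotheties $z_i\mapsto\exp(\vartheta e_i)z_i$, $\vartheta\in\C$. Assume that the $dG_l$ are independent along $Z$, and that $\{z_0\ne0\}$ is dense in $Z$. Finally, fix real numbers $\delta_l>0$.

\begin{claim}{2.1. Definition}
A polynomial $Q$ has order at least $a$ along $Z$ if, at every point of $Z$, its germ lies in the ideal generated by the products $G^b$ with $\delta\cdot b\ge a$.
\end{claim}

If we complete $G$ to a system of local coordinates, this means that $\partial_G^bQ=0$ on $Z$ whenever $\delta\cdot b<a$.

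\begin{claim}{2.2. Proposition}
Assume that
\[
\prod_{l=1}^q\Big(1+\frac{\delta_l}{\eta'_l}\Big)>\prod_{i=1}^M\Big(1+\frac{e_i}{\eta_i}\Big),
\]
where the index $i=0$ is omitted on the right. Then there are a homogeneous polynomial $Q\ne0$ and a number $a>\deg Q$ such that $Q$ has order at least $a$ along $Z$.
\end{claim}

We do not assume that the $G_l$ form a regular sequence. In our application they usually do not.

\begin{proof}
Add variables $u_l$ of height $\eta'_l$, and let $V_w$ be the space of polynomials in $(z,u)$ of height at most $w$. Put $|\mu|=\sum_{i\ge1}e_i\mu_i$. Among the monomials $z^\mu u^b$ of $V_w$, let $A(w,a)$ be the number with $\delta\cdot b<a$, and $B(w,a)$ the number with $|\mu|<a$.

We claim that $B(w,a)>A(w,a)$ for some $w,a>0$. Otherwise, integration against $x^2e^{-x(w+a)}dw\,da$ gives, for every $x>0$,
\[
\sum_{\mu,b}e^{-x(\eta\cdot\mu+\eta'\cdot b+|\mu|)}\le\sum_{\mu,b}e^{-x(\eta\cdot\mu+\eta'\cdot b+\delta\cdot b)}.
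\]
Both sides are products of geometric series. Multiply by $x^{M+1+q}$ and let $x\to0$. We get
\[
\frac1{\eta_0\prod_{i\ge1}(\eta_i+e_i)\prod_l\eta'_l}\le\frac1{\prod_{i\ge0}\eta_i\prod_l(\eta'_l+\delta_l)},
\]
contrary to the hypothesis. Fix $w$ and $a$ as in the claim.

For $t\ne0$, the functions $z$ and $G+tu$ are global coordinates. Hence the products $z^\mu(G+tu)^b$ with $\eta\cdot\mu+\eta'\cdot b\le w$ form a basis of $V_w$. Those with $\delta\cdot b\ge a$ span a subspace $L_t$ of codimension $A(w,a)$. Let $L_0$ be a limit of the $L_t$ in the Grassmannian, along a sequence $t\to0$.

Every $Q_0\in L_0$ is a limit of polynomials $Q_t\in L_t$. Fix $u$, and work in local coordinates containing $G$ near a point of $Z$. For $\delta\cdot b<a$, the function $\partial_G^bQ_t(\cdot,u)$ vanishes on $\{G=-tu\}$. In the limit, $\partial_G^bQ_0(\cdot,u)$ vanishes on $\{G=0\}$. So $Q_0(\cdot,u)$ has order at least $a$ along $Z$.

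Since $B(w,a)>A(w,a)$, some nonzero $Q_0\in L_0$ involves only monomials with $|\mu|<a$. Specialize $u$ so that it stays nonzero, and take a nonzero homogeneous component. The order is still at least $a$, as this linear condition is stable under homotheties. Now divide by the highest possible power of $z_0$. The quotient $Q$ has order at least $a$ on $Z\cap\{z_0\ne0\}$, hence on $Z$ by density. It is homogeneous and has a monomial free of $z_0$, so $\deg Q<a$.
\end{proof}

\sect{3. Existence of orbifold jet differentials}

\subsect{3.A. The general criterion}

\begin{claim}{3.1. Proposition}
Choose real numbers $\alpha>0$ and $\tau_{j,s}\ge s$, and put
\[
\varphi_{j,s}=\frac{d_j}{\tau_{j,s}+\alpha d_j}-\frac{d_j(1-\theta_{j,s})}{\tau_{j,s}+\alpha d_j(1-\theta_{j,s})}
=\frac{d_j\theta_{j,s}\tau_{j,s}}{(\tau_{j,s}+\alpha d_j)(\tau_{j,s}+\alpha d_j(1-\theta_{j,s}))}.
\]
Then $D$ is $k$-big under either of the following conditions.
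\itm{(a)} $\displaystyle\sum_{j=1}^N\sum_{s=1}^k\varphi_{j,s}>\frac{n-1}\alpha+(n+1)\sum_{s=1}^k\frac1{s+\alpha}$.
\itm{(b)} $N=1$ and, for some $\lambda>0$,
\[
\prod_{s=1}^k\Big(1+\frac{\lambda d_1\theta_{1,s}}{s+\alpha d_1}\Big)>\Big(1+\frac\lambda\alpha\Big)^{n-1}\prod_{s=1}^k\Big(1+\frac\lambda{s+\alpha}\Big)^{n+1}.
\]
\end{claim}

\begin{proof}
Both conditions are open in the $\rho_j$. After decreasing these slightly, we may assume that they are finite and rational. We apply \S2 with the following variables and equations. Here $j\ge2$, $\tau_{j,0}=0$, and $\lambda>0$ is a parameter.
\[
\begin{array}{c|c|c}
\text{variable}&\text{degree}&\lambda\times\text{height}\\ \hline
\text{coordinates of }x_s\ (0\le s\le k)&1&s+\alpha\\
w_j&d_j/p&\alpha d_j/p\\
y_{j,s}\ (1\le s\le k)&d_j(1-\theta_{j,s})&\tau_{j,s}+\alpha d_j(1-\theta_{j,s})\\[6pt]
\text{equation}&\delta&\lambda\eta'\\ \hline
F_{1,s}\ (0\le s\le k,\ s<\rho_1)&d_1\theta_{1,s}&s+\alpha d_1\\
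G_{j,s}\ (0\le s\le k)&d_j&\tau_{j,s}+\alpha d_j
\end{array}
\]
The height bounds hold because $\tau_{j,s}\ge s$. Let $Z$ be the zero set of these equations over $\{x_0\in\Omega\}$. On $Z$ we have $dF_1(x_0)\ne0$, and $w_j\ne0$ for $j\ge2$. So the differentials of the equations are independent, and $Z\to\Omega\cap\{F_1=0\}$ is a submersion. After a linear change of coordinates, the first coordinate of $x_0$ does not divide $F_1$. We take it as $z_0$.

In the inequality of 2.2, the factors of $w_j$ and $G_{j,0}$ cancel. The factor of $F_{1,0}$ cancels that of one of the $n$ remaining coordinates of $x_0$. What is left is the inequality in (b), with its left side multiplied by
\[
\prod_{j\ge2}\prod_{s=1}^k\Big(1+\frac{\lambda d_j}{\tau_{j,s}+\alpha d_j}\Big)\Big(1+\frac{\lambda d_j(1-\theta_{j,s})}{\tau_{j,s}+\alpha d_j(1-\theta_{j,s})}\Big)^{-1}.
\]
In case (b) it holds by assumption. In case (a) it holds for small $\lambda$, by a first order expansion, since $d_1\theta_{1,s}/(s+\alpha d_1)\ge\varphi_{1,s}$. We obtain a homogeneous $Q\ne0$ of order at least $a>\deg Q$ along $Z$.

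Let $U'\supset Z$ be the smooth variety defined over $\{x_0\in\Omega\}$ by the equations $G=(G_{j,s})_{j\ge2}$ alone, and let $\mathcal I$ be its ideal sheaf. Take the largest $\nu$ such that $Q\in\mathcal I^\nu$. The sheaf $\mathcal I^\nu/\mathcal I^{\nu+1}$ is free on the monomials $G^b$ of total degree $\nu$. Let $Q_b$ be a nonzero coefficient of $Q$ in this basis. (If $N=1$, simply take $Q_b=Q$.) It is a regular function on $U'$, homogeneous of degree
\[
\deg Q-\delta\cdot b<a':=a-\delta\cdot b .
\]
Near $Z$ it is the restriction of $\partial_G^bQ/b!$. It therefore lies in the ideal generated by the products $\prod_sF_{1,s}^{b'_s}$ with $d_1\sum_s\theta_{1,s}b'_s\ge a'$.

Pull $Q_b$ back by the projection $U\to U'$. The result is nonzero, since the image contains the dense set $\{F_{1,0}\ne0\}$. The locus $\{w_1=0\}$ is mapped into $Z$, and $F_{1,s}$ is divisible by $w_1^{p\theta_{1,s}}$ on $U$. Thus $Q_b/w_1^l$ is regular on $U$ for $l=\max(0,\lceil pa'/d_1\rceil)$. Its degree is negative, and Lemma 1.4 applies.
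\end{proof}

\begin{proof}[Proof of Criterion 0.6]
Put $A=\alpha d_j$ and take $\tau_{j,s}=\tau=\max(s,A)$. Then
\[
\varphi_{j,s}\ge\frac{d_j\theta_{j,s}}{\tau+2A+A^2/\tau}\ge\frac{d_j\theta_{j,s}}{s+4A}.\qedhere
\]
\end{proof}

\subsect{3.B. Explicit conditions}

\begin{proof}[Proof of Theorem 0.5]
For (a) and (b), lower all $\rho_j$ to $\rho$ and group the components. We are then in the case $N=1$, with $d=\sum d_j$ and $\theta_s=1-s/\rho$.

(a) In 3.1~(b), choose $A:=\alpha d=k(k+1)/(2q)$ and $\lambda=q/((n+1)H_k)$. Put $x=\lambda/\alpha$. The $s$-th factor on the left is
\[
1+x\theta_s\frac A{A+s}\ge(1+x)\,\theta_s\,e^{-s/A}.
\]
So the left side is at least $(1+x)^ke^{-q}\prod\theta_s$. The right side is at most $(1+x)^{n-1}e^q$. It suffices to have $x\prod\theta_s^{1/q}>e^2$, and the hypothesis says that $x\prod\theta_s^{1/q}\ge8$.

(b) Take $\alpha=n/d$. Condition 3.1~(b) holds for small $\lambda$ as soon as
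\[
d\Big(\sum_{s=0}^k\frac{\theta_s}{s+n}-1\Big)\ge(n+1)H_k .
\]
As $\theta_s\ge1-s/(k+1)$, the sum is at least $\sum_{s=0}^k\frac1{s+n}-1\ge\log(k/n)-1$.

(c) Apply 3.1~(a) with $k=1$, $\alpha=1$ and $\tau_{j,1}=d_j$. Then $2\varphi_{j,1}=(\rho_j-1)/(\rho_j+1)$, and twice the right side is $3n-1$.

(d) Put $d=\min d_j$, $A=2nk$, $\alpha=A/d$ and $\tau_{j,s}=sd_j/d$. Since $1-\theta_{j,s}\le s/\rho$,
\[
\alpha\varphi_{j,s}=\frac A{s+A}-\frac{A(1-\theta_{j,s})}{s+A(1-\theta_{j,s})}\ge1-\frac1{2n}-\frac A\rho .
\]
The $\varphi_{j,s}$ are nonnegative and there are at least $n$ of them. By the hypothesis,
\[
\alpha\sum\varphi_{j,s}\ge n-\tfrac12-nA/\rho\ge n-1+\alpha(n+1)H_k .
\]
This implies 3.1~(a).
\end{proof}

\subsect{3.C. Conditions of optimal growth}

\begin{proof}[Proof of Theorem 0.3 \textup{(a)}]
Put $m_j=\min(d_j,\rho_j-1,k)$, and let $\Phi_j(\alpha)$ be the contribution of $\Delta_j$ to the left side of 0.6. If $m_j<1$, then $\theta_{j,1}\ge m_j/2$ and $\Phi_j(1)\ge m_j/10$. If $m_j\ge1$, put $q_j=\lfloor(m_j+1)/2\rfloor$, so that $m_j/3\le q_j\le m_j$. For $s\le q_j$ we have $\theta_{j,s}\ge1/2$. Hence
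\begin{equation}
\Phi_j(\alpha)\ge\frac12\sum_{s=1}^{q_j}\frac{m_j}{s+4\alpha m_j}.\tag{3.2}
\end{equation}
In both cases $\Phi_j(1)\ge m_j/30$. For $\alpha=1$, the right side of 0.6 is less than $2nH_k$. This proves the first assertion.

For the second, we may assume $k\le n^2$. Indeed, lowering $k$ to $n^2$ either does not change $\sigma_k(D)$ or leaves it at least $n^2$. Put $L=\log n$. If the $m_j$ that are less than $L$ have sum at least $60nH_{\lceil L\rceil}$, the first assertion applies in order $\min(k,\lceil L\rceil)$. Otherwise, the $m_j\ge L$ have sum at least $(7-o(1))nL/\log L$ as $n\to\infty$. For these indices, (3.2) gives
\[
\Phi_j(1/L)\ge\frac{m_j}2\log\frac{q_j+1}{1+4m_j/L}\ge\frac{m_j}2\log\frac L{10}.
\]
With $\alpha=1/L$, the left side of 0.6 is thus at least $(\frac72-o(1))nL$. The right side is at most $nL+(n+1)(1+2L)=(3+o(1))nL$.
\end{proof}

\begin{proof}[Proof of Theorem 0.4 \textup{(a)}]
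Put $K=N\kappa/n$. If $N\ge9n$, then 0.5~(c) applies. If $N=1$ and $2\le K\le10$, use 0.5~(a) in order $2n$. The product of the $1-s/\rho$ is at least $(2n)!/(2n+1)^{2n}\ge e^{-2n}$. So $d\ge16e^2(n+1)H_{2n}$ suffices, and this bound is $O(t_{n,1,\kappa})$.

There remains the case $K\ge10$, $N<9n$. With $A=4\alpha d$, Criterion 0.6 holds in order $\kappa$ if
\[
Nd\Big(\sum_{s=1}^\kappa\frac{1-s/(\kappa+1)}{s+A}-\frac{4n}{NA}\Big)\ge(n+1)H_\kappa .
\]
If $K\le200$, take $A=9\kappa$. The bracket is at least $\frac1{20}-\frac4{90}=\frac1{180}$. If $K\ge200$, take $A=4n/N$. The bracket is at least $\log\frac\kappa{1+A}-2\ge\log(K/13)-2\ge\frac1{10}\log K$. In both cases it is at least an absolute multiple of $\log K$. Since $(n+1)H_\kappa/\log K\le2t_{n,N,\kappa}$, we are done.
\end{proof}

\sect{4. Vanishing theorems}

\subsect{4.A. Case of few equations}

Assume again that the $\Delta_j$ are smooth. Let $\kappa_j=\min(k,\lceil\rho_j\rceil-1)$ be the number of $s\in\{1,\dots,k\}$ with $\theta_{j,s}>0$. With new variables $y_{j,s}$ of degree $0$, consider
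\begin{equation}
W=\big\{(x,y)\,;\ x_0\ne0,\ F_{j,s}=y_{j,s}F_{j,0}\text{ for all $j$ and }1\le s\le\kappa_j\big\}.\tag{4.1}
\end{equation}
Near a given $x_0$, the $F_j$ that vanish at $x_0$ are part of a coordinate system. Hence the equations of $W$ have independent differentials. We get coordinates on $W$ from the associated jet coordinates by replacing these $F_{j,s}$, $1\le s\le\kappa_j$, with $y_{j,s}$. In particular $\{\prod F_{j,0}\ne0\}$ is dense in $W$, and $W$ is irreducible. In 0.1 we have $\beta_j\le\sum_{s\le\kappa_j}\alpha_{s,j}$. Therefore, \emph{if $D$ is $k$-big, then $W$ carries a nonzero regular function $P$ of degree $-1$.}

The next result belongs to the same family as the vanishing theorems of [BR90], [Div09] and [CDR20].

\begin{claim}{4.2. Proposition}
Let $I\subset\{1,\dots,N\}$ satisfy $\sum_{j\in I}d_j\le n+1$ and $\sum_{j\notin I}\kappa_j\le n-1$. Then a very general $D$ is not $k$-big. If $I=\emptyset$, no $D$ is $k$-big.
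\end{claim}

\begin{proof}
By Lemma 1.5, we may take the $\Delta_j$, $j\in I$, to be unions of distinct coordinate hyperplanes. Count each of these hyperplanes as a separate component. Its equations in (4.1) merely eliminate coordinates of the $x_s$, $s\ge1$.

Thus $W$ is the part $\{x_0\ne0\}$ of a subscheme $\overline W$ of an affine space, defined by $q\le n-1$ equations. Every component of $\overline W$ has codimension at most $q$, while $\{x_0=0\}$ has codimension $n+1\ge q+2$. So $\overline W$ is a complete intersection, smooth in codimension $1$, hence normal. The function $P$ extends to $\overline W$. But the ring of $\overline W$ is generated in nonnegative degrees, so $P=0$.
\end{proof}

This proves the first assertion of Theorem 0.4. With $I=\{j\,;\,d_j\le\kappa_j\}$, it also proves Theorem 0.3~(c).

\subsect{4.B. The main vanishing theorem}

\begin{claim}{4.3. Theorem}
There is an absolute constant $c\in{}]0,1]$ with the following property. Assume that $d_j=d$ and $\kappa_j=\kappa$ for all $j$, that $K:=N\kappa/n\ge2$, and that
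\[
Nd\le c\,n\,\frac{\log\kappa}{\log K}.
\]
Then a very general $D$ is not $k$-big.
\end{claim}

This implies the remaining statements of \S0. If $Nd\le\frac c2t_{n,N,\kappa}$, then either Theorem 4.3 applies, or $Nd\le n$ and Proposition 4.2 applies. This gives 0.4~(b). For 0.3~(b), take $N=1$ and $d=\kappa=\rho-1=\lfloor cn\log n/\log\log n\rfloor$. For large $n$ we have $2\le K\le\log n$ and $\kappa\ge n$. So Theorem 4.3 applies for every $k\ge\kappa$, and a very general $\Delta$ works for all $k$ at once.

We shall prove Theorem 4.3 by restricting $P$ to jets of polynomial curves of low degree. Fix an integer $J\le\min(n,\kappa)$ and numbers $a_0,\dots,a_{J-1}>0$. To an $(n+1)\times J$ matrix $\phi$ with columns $\phi_0,\dots,\phi_{J-1}$, associate the jet $x_\phi(t)=\sum_s\sqrt{a_s}\,\phi_st^s$. For $F=(F_j)$, put
\[
M_F=\big\{\phi\text{ of rank }J\,;\ F_{j,r}(x_\phi)=0\text{ for }1\le j\le N,\ 1\le r\le\kappa\big\}.
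\]
We call $\phi$ a \emph{frame} if $\phi^*\phi=I$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. The positive and negative parts of a hermitian matrix $\Lambda=\Lambda_+-\Lambda_-$ are denoted $\Lambda_\pm$.

\begin{claim}{4.4. Lemma}
$D$ is not $k$-big if the following three conditions hold.
\itm{(a)} The $N\kappa$ equations of $M_F$ have independent differentials along $M_F$.
\itm{(b)} $M_F$ contains a frame.
\itm{(c)} There is $\delta>0$ with the following property. For every $\phi\in M_F$ with $\|\phi^*\phi-I\|_2\le\delta$, and every hermitian $J\times J$ matrix $\Lambda$ with $\tr\Lambda_+<2\tr\Lambda_-$, some $\psi\in T_\phi M_F$ satisfies
\[
\phi^*\psi=0,\qquad\tr(\Lambda\psi^*\psi)<0 .
\]
\end{claim}

\begin{proof}
Suppose that $D$ is $k$-big, and let $P$ be as in \S4.A. We may assume $\delta\le1/4$. Let $M$ be a connected component of $M_F$ containing a frame. It is stable under $\C^*$. The map $\phi\mapsto(x_\phi,0)$ identifies $M$ with an open subset of the locus in $W$ where all $y_{j,r}$ and all $x_s$, $s\ge J$, vanish. By (a), these functions have independent differentials on $W$ along $M$. Their degrees are $0$ and $1$. As in the proof of 3.1, take a nonzero coefficient of the lowest order term of $P$ in these functions. We get a holomorphic function $P_0\not\equiv0$ on $M$, homogeneous of degree $e\le-1$.

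For $A>0$ and $\Gamma=\phi^*\phi$, put
\[
\chi(\Gamma)=e\log\tr\Gamma+A\,\Big\|\frac{J\,\Gamma}{\tr\Gamma}-I\Big\|_2^2,\qquad\Phi=\log|P_0|^2-\chi(\Gamma).
\]
The function $\Phi$ is $\C^*$-invariant. The set $\{\phi\in M\,;\,\tr\Gamma=J,\ \|\Gamma-I\|_2\le\delta\}$ is compact. It contains a point where $\|\Gamma-I\|_2<\delta/2$ and $P_0\ne0$. For large $A$, the maximum of $\Phi$ on this set is therefore reached at a point $\phi$ with $\|\Gamma-I\|_2<\delta$ and $P_0(\phi)\ne0$. This is a local maximum on $M$.

Write the differential of $\chi$ at this point as $\tr(\Lambda\,\cdot\,)$, with $\Lambda$ hermitian. Euler's relation gives $\tr(\Lambda\Gamma)=e<0$. The eigenvalues of $\Gamma$ lie in $[\frac34,\frac54]$, so $\tr\Lambda_+<2\tr\Lambda_-$. Take $\psi$ as in (c), and a holomorphic curve $z\mapsto\phi+z\psi+O(z^2)$ in $M$. Since $\phi^*\psi=0$, the matrix $\Gamma$ has no first order variation along this curve. Since $\log|P_0|^2$ is pluriharmonic near $\phi$, we find
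\[
\frac{\partial^2\Phi}{\partial z\,\partial\bar z}(0)=-\tr(\Lambda\psi^*\psi)>0 .
\]
This is impossible at a local maximum.
\end{proof}

\sect{5. Probabilistic construction of pseudoconcave jet spaces}

We now prove Theorem 4.3. By Lemma 1.5, it is enough to find one $F$ satisfying the conditions of Lemma 4.4.

\subsect{5.A. Choice of the parameters}

Let $\eps>0$ be a small absolute constant, to be fixed in Lemma 5.8. The constant $c$ will be small in terms of $\eps$. In this section, $o(\cdot)$ refers to $c\to0$ with $\eps$ fixed, uniformly in all other data.

By Proposition 4.2 we may assume $Nd>n$. The hypothesis of 4.3 then gives $2\le K\le\kappa^c$. As $\kappa\le Kn$, we get for $c\le1/2$
\begin{equation}
2^{1/c}\le\kappa\le n^2,\qquad\kappa/K<d\le Nd\le n\log\kappa .\tag{5.1}
\end{equation}
In particular, $\kappa$ and $n$ tend to infinity as $c\to0$. Put
\[
s_0=\lceil\kappa^{\eps/8}\rceil,\qquad J=s_0^2,\qquad r_0=\Big\lfloor\frac\kappa{16K}\Big\rfloor,\qquad h=\Big\lfloor\frac{n+1-J}2\Big\rfloor .
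\]
For small $c$ we have
\begin{equation}
\begin{gathered}
J,K\le n^\eps,\qquad K^2=o(s_0),\qquad d-1\ge\kappa/s_0,\\
r_0\ge\frac\kappa{32K}\ge J^4,\qquad Nr_0\le\frac n{16},\qquad h\ge\frac n3 .
\end{gathered}\tag{5.2}
\end{equation}
Unless stated otherwise, $s$ ranges over $0\le s<J$ and $r$ over $r_0<r\le\kappa$.

Given positive numbers $a_s$, put $A(z)=\sum a_sz^s$, $A^{d-1}=\sum b_pz^p$ and $A^d=\sum B_pz^p$. Since $(d-1)(J-1)\ge\kappa$, the numbers $b_p$ and $B_p$ are positive for $0\le p\le\kappa$. Put
\[
\mu_s(r)=\frac{a_sb_{r-s}}{B_r}=\frac1d\,\frac{\partial\log B_r}{\partial\log a_s},\qquad\beta_s=\sum_r\frac{d\,\mu_s(r)}{r^2}.
\]
The identities $A^d=A\cdot A^{d-1}$ and $(A^d)'=dA'A^{d-1}$ give
\begin{equation}
\sum_s\mu_s(r)=1,\qquad\sum_ss\,\mu_s(r)=\frac rd .\tag{5.3}
\end{equation}
The factor $\log\kappa$ in Theorem 4.3 comes from the next lemma.

\begin{claim}{5.4. Lemma}
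The $a_s$ can be chosen so that
\[
\max_ss^2\beta_s=o\Big(\frac n{Nd}\Big),\qquad\sum_ss^2\beta_s^2=O\Big(\frac1{s_0}\Big).
\]
\end{claim}

\begin{proof}
Put $\ell=\sum_{s_0\le s<J}1/s\ge\frac\eps8\log\kappa$ and $L=\sum_r1/r\le\log(32K)\le6\log K$. The polynomial $B_r$ contains, with a coefficient at least $1$, every monomial $a^\nu$ such that $\sum\nu_s=d$ and $\sum s\nu_s=r$. Such an exponent $\nu$ is a partition of $r$ into $d$ parts, which may be zero.

For $s_0\le s'<J$, Euclidean division gives such a partition: it has $\lfloor r/s'\rfloor\le d-1$ parts equal to $s'$, one smaller part, and zeros. Let $\nu(r)$ be the average of these exponents, with weights $1/(\ell s')$. Then
\[
\log B_r\ge\nu(r)\cdot\log a,\qquad\nu_s(r)\le\frac r{\ell s^2}\mathbf 1_{s\ge s_0}+1\quad(s\ge1).
\]
The function $\sum_rr^{-2}(\log B_r-\nu(r)\cdot\log a)$ of $\log a\in\R^J$ is smooth and bounded below. So its gradient takes arbitrarily small values. Its $s$-th partial derivative is $\beta_s-\sum_rr^{-2}\nu_s(r)$. We can thus choose $a$ with
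\[
\beta_s\le\frac L{\ell s^2}\mathbf 1_{s\ge s_0}+\frac2{r_0}\qquad(s\ge1).
\]
By the hypothesis of 4.3, $L/\ell\le(48c/\eps)\,n/(Nd)\le1$. By (5.1) and (5.2), $J^2/r_0\le J^{-2}=o(n/(Nd))$. Both estimates follow.
\end{proof}

\subsect{5.B. Solving the linearized equations}

Let $g$ be a square matrix of size $n+1$. Denote by $\phi$ its first $J$ columns, and by $g_1,\dots,g_{n+1-J}$ the others. Define a matrix $\zeta=\zeta(F,g)$, with rows indexed by $(j,p)$, $0\le p\le\kappa$, through
\[
dF_j(x_\phi(t))\cdot g_i=\sum_{p=0}^\kappa\sqrt{d\,b_p}\;\zeta_{(j,p),i}\,t^p+O(t^{\kappa+1}).
\]
Let $\zeta'$ consist of the first $h$ columns of $\zeta$, and $\zeta''$ of the next $h$.

Let $S_s$ be the matrix with rows $(j,r)$ and columns $(j,p)$ whose only nonzero entries are $\sqrt{\mu_s(r)}$, in the positions $((j,r),(j,r-s))$. Let $\Theta$ be the diagonal matrix with entry $d/r$ in the position $(j,r)$. The $S_s$ have disjoint supports, and (5.3) gives
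\begin{equation}
\begin{gathered}
\sum_sS_sS_s^*=I,\qquad\sum_ss\,S_sS_s^*\,\Theta=I,\\
\|\Theta S_s\|_2^2=Nd\,\beta_s,\qquad\|S_s\|_2^2\le(\kappa/d)^2Nd\,\beta_s .
\end{gathered}\tag{5.5}
\end{equation}
For $v=(v_s)\in(\C^h)^J$, set $T'v=h^{-1/2}\sum_sS_s\zeta'v_s$ and $T''v=h^{-1/2}\sum_sS_s\zeta''v_s$. To a pair $(v',v'')$ we associate the matrix $\psi$ with columns
\[
\psi_s=\sum_{i=1}^h(v'_{s,i}\,g_i+v''_{s,i}\,g_{h+i}).
\]
The derivative of $F_{j,r}(x_\phi)$ in the direction $\psi$ is $\sqrt{h\,d\,B_r}$ times the entry $(j,r)$ of $T'v'+T''v''$.

We use the approximate right inverse $R=(R_s)$ of $T''$ given by $R_s=h^{-1/2}s\,\zeta''^*S_s^*\Theta$. With $f(x)=1/\max(x,\frac14)$ and $u\in\C^J$, put
\[
\Sigma=T''R,\qquad Y=f(\Sigma^*\Sigma)\,\Sigma^*,\qquad R_u=\sum_su_sR_s,\qquad C_u=R_uYT'.
\]
Then $\|Y\|\le2$. The rank of $I-\Sigma Y$ is the number of singular values of $\Sigma$ below $1/2$, so it is at most $4\|\Sigma-I\|_2^2$. All these matrices depend only on $\zeta$. We call $\zeta$ \emph{good} if
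\[
\|\Sigma-I\|_2^2\le\frac n{40}\qquad\text{and}\qquad\|C_u\|_2^2\le\frac n{12}\quad\text{for every unit vector }u .
\]

\begin{claim}{5.6. Lemma}
Let $\phi\in M_F$, and let the $g_i$ be orthonormal and orthogonal to the columns of $\phi$. If $\zeta(F,g)$ is good, then the conclusion of \textup{4.4~(c)} holds at $\phi$.
\end{claim}

\begin{proof}
Take $v''=-RYT'v'$. Clearly $\phi^*\psi=0$. The linearized equations of index $r>r_0$ become $(I-\Sigma Y)T'v'=0$, and there are $Nr_0$ other equations. So $\psi$ is tangent to $M_F$ when $v'$ satisfies at most $n/10+n/16\le n/6$ linear conditions.

Let $(u_l)$ be an orthonormal basis of eigenvectors of $\Lambda$, with eigenvalues $\lambda_l$. Write $v'u=\sum_su_sv'_s$. Then
\[
\tr(\Lambda\psi^*\psi)=\sum_l\lambda_l\big(|v'u_l|^2+|C_{u_l}v'|^2\big).
\]
Let $V_-$ be the space of those $v'$ with $v'u_l=0$ whenever $\lambda_l\ge0$. Let $V\subset V_-$ be the subspace defined by the tangency conditions. If $\lambda_l<0$, the form $|v'u_l|^2$ comes from an orthogonal projection of rank $h$ of $V_-$. Its trace on $V$ is thus at least $h-n/6\ge n/6$. For every $l$, the trace of $|C_{u_l}v'|^2$ on $V$ lies between $0$ and $n/12$. The trace on $V$ of the hermitian form $v'\mapsto\tr(\Lambda\psi^*\psi)$ is therefore at most
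\[
\frac n{12}\tr\Lambda_+-\frac n6\tr\Lambda_-<0 .
\]
So this form takes a negative value on $V$.
\end{proof}

\subsect{5.C. Gaussian estimates}

Let $\zeta$ now be a standard Gaussian matrix: its entries are independent complex normal variables of variance $1$. Distances between matrices are taken in $\|\cdot\|_2$. We use two classical facts, for which see [Led01] and [Ver18]. A standard Gaussian matrix of size $a\times b$ has expected operator norm $O(\sqrt a+\sqrt b)$. If a set $\cG$ has probability at least $1/2$, then
\begin{equation}
\mathrm{Prob}\{\dist(\zeta,\cG)>\tau\}\le e^{-\tau^2}.\tag{5.7}
\end{equation}
We take $\tau=n^{1/2+\eps}$. Let $\mathcal U$ be a $\frac12$-net of the unit sphere of $\C^J$, with at most $5^{2J}$ points.

\begin{claim}{5.8. Lemma}
If $\eps$ and then $c$ are small enough, there are sets $\cG_u$, $u\in\mathcal U$, of probability at least $1/2$ and contained in $\{\|\zeta\|\le\tau\}$, with the following property. Every matrix at distance at most $4\tau$ from each $\cG_u$ is good.
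\end{claim}

\begin{proof}
The matrix $\Sigma$ is the mean of $h$ independent copies of $\sum_ss\,S_s\xi\xi^*S_s^*\Theta$, where $\xi$ is a standard Gaussian vector. By (5.5), $\E\Sigma=I$. The variables $\xi_a\bar\xi_b-\delta_{ab}$ are orthonormal, and the $S_s$ have disjoint supports. Hence, by Lemma 5.4,
\[
\E\|\Sigma-I\|_2^2=\frac1h\sum_ss^2\|S_s\|_2^2\|\Theta S_s\|_2^2\le\frac{(Kn)^2}h\sum_ss^2\beta_s^2=O\Big(\frac{K^2n}{s_0}\Big)=o(n).
\]
Next, $T'$ is independent of $R_uY$, and $\E\,T'T'^*=I$. For a unit vector $u$ we get
\[
\E\|C_u\|_2^2=\E\|R_uY\|_2^2\le4\,\E\|R_u\|_2^2=4Nd\sum_s|u_s|^2s^2\beta_s=o(n).
\]
Finally, $\E\|\zeta\|=O(\sqrt{Kn})=o(\tau)$. Let $\cG_u$ be the set where each of $\|\Sigma-I\|_2^2$, $\|C_u\|_2^2$ and $\|\zeta\|$ is at most $6$ times its expectation. By Markov's inequality it has probability at least $1/2$.

We now estimate the variation of these matrices on the convex set $\{\|\zeta\|\le5\tau\}$. We have $J\le n^\eps$, $\|S_s\|\le1$ and $\|\Theta\|\le d/r_0\le32\log\kappa\le n^\eps$. So $T'$, $T''$, $R$ and $R_u$ have operator norms at most $n^{O(\eps)}$ on this set, with an absolute implied constant. As functions of $\zeta$, they are Lipschitz for $\|\cdot\|_2$, with constant $n^{-1/2+O(\eps)}$.

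These two properties are preserved by products, since $\|AB\|_2\le\|A\|\,\|B\|_2$. They are also preserved by applying $f$ to a positive semidefinite matrix. Indeed, if $A$ and $B$ have eigenvalues $\lambda_i,\lambda'_j$ and orthonormal eigenvectors $e_i,e'_j$, then
\[
\|f(A)-f(B)\|_2^2=\sum_{i,j}|f(\lambda_i)-f(\lambda'_j)|^2|\langle e_i,e'_j\rangle|^2\le16^2\|A-B\|_2^2 .
\]
Hence they hold for $\Sigma$, $Y$ and $C_u$.

If we move a point of $\cG_u$ by at most $4\tau$, then $\Sigma$ and $C_u$ therefore move by at most $n^{O(\eps)}$. Fix $\eps$ so that this is at most $n^{1/4}$. For a matrix as in the statement, we get $\|\Sigma-I\|_2=o(\sqrt n)$, and $\|C_u\|_2=o(\sqrt n)$ for all $u\in\mathcal U$. As $u\mapsto\|C_u\|_2$ is a seminorm, its maximum on the sphere is at most twice its maximum on $\mathcal U$. So the matrix is good when $c$ is small.
\end{proof}

Choose the $F_j$ as independent centered complex Gaussian forms of degree $d$, with $\E\,F_j(x)\overline{F_j(x')}=\langle x,x'\rangle^d$. Give the space $\mathcal F$ of all $F$ the hermitian norm for which this is the standard Gaussian law. If $g$ is unitary, then
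\[
\E\big(dF_j(x_\phi(t))\cdot g_i\big)\overline{\big(dF_j(x_\phi(t'))\cdot g_{i'}\big)}=\delta_{ii'}\,d\,A(t\overline{t'})^{d-1}.
\]
So $\zeta(F,g)$ is a standard Gaussian matrix. In particular, the linear map $F\mapsto\zeta(F,g)$ has norm $1$.

\begin{claim}{5.9. Probabilistic estimate}
With probability $1-o(1)$, every frame can be completed to a unitary matrix $g$ such that $\dist(\zeta(F,g),\cG_u)\le2\tau$ for all $u\in\mathcal U$.
\end{claim}

\begin{proof}
The frames lie in a ball of radius $\sqrt J$ in $\R^{2(n+1)J}$. Two frames at a small distance $\eta$ differ by a unitary transformation within $O(\eta)$ of the identity. Completing the points of a net, we get a set $\mathcal N$ of $\exp(O(nJ\log n))$ unitary matrices with the following property. Every frame consists of the first $J$ columns of some $g\exp X$, where $g\in\mathcal N$, $X^*=-X$ and $\|X\|\le n^{-5}$.

We have $nJ\log n=o(\tau^2)$. By (5.7), with probability $1-o(1)$,
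\[
\dist(\zeta(F,g),\cG_u)\le\tau\qquad\text{for all }g\in\mathcal N,\ u\in\mathcal U .
\]
Assume this. Then $\|\zeta(F,g)\|_2\le(\sqrt n+1)\tau\le n^2$ on $\mathcal N$. Let $m_F$ be the maximum of $\|\zeta(F,g)\|_2$ on the unitary group.

The entries of $\zeta(F,g)$ are homogeneous polynomials of degree $d$ in $g$. So $\vartheta\mapsto\zeta(F,g\exp\vartheta X)$ is an exponential sum with real frequencies of size at most $d\|X\|\le n^{-3}$. Bernstein's inequality bounds the derivative of such a sum by its largest frequency times its supremum on $\R$. Thus
\[
\|\zeta(F,g\exp X)-\zeta(F,g)\|_2\le n^{-3}m_F .
\]
For unitary $g$, the norm $\|\zeta(F,g)\|_2$ depends only on the first $J$ columns. Hence $m_F\le n^2+n^{-3}m_F$, and the above difference is at most $2/n\le\tau$.
\end{proof}

\subsect{5.D. End of the proof of Theorem 4.3}

Consider $\mathcal Z=\{(F,\phi)\,;\,\phi\in M_F\}$. Each $t^r$, $1\le r\le\kappa$, is a product of $d$ powers $t^s$ with $0\le s<J$. So, for fixed $\phi$ of rank $J$, the equations of $M_F$ are $N\kappa$ independent linear conditions on $F$. Thus $\mathcal Z$ is a vector bundle over the space of matrices of rank $J$.

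The projection $\mathcal Z\to\mathcal F$ is dominant. To see this, let $\phi$ be the inclusion of the first $J$ coordinates $X_0,\dots,X_{J-1}$. For $0\le l\le\kappa/J$, choose a monomial $m_l$ of degree $d-1$ in these coordinates such that $m_l(x_\phi(t))$ is a nonzero constant times $t^{lJ}$. Put $F_j=\sum_lX_{i(j,l)}m_l$, with distinct indices $i(j,l)\ge J$. There are enough indices, because $N(\kappa/J+1)\le2Kn/J=o(n)$. Then $\phi\in M_F$. Varying the row $i(j,l)$ of $\phi$ adds to $F_j(x_\phi(t))$ the product of $t^{lJ}$ with an arbitrary polynomial of degree less than $J$, and it does not affect the other forms. So the projection is a submersion at this point.

By generic smoothness, there is a dense Zariski open set $\mathcal F^0\subset\mathcal F$ on which 4.4~(a) holds and the $\Delta_j$ are smooth with normal crossings. The pairs $(F,\phi)\in\mathcal Z$ in which $\phi$ is a frame form a connected real analytic submanifold. It is Zariski dense in $\mathcal Z$, because the unitary group is Zariski dense in $\mathrm{GL}_{n+1}(\C)$. Hence the pairs with $F\in\mathcal F^0$ are dense in this submanifold.

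Fix a frame $\phi^0$. The squared distance from the random $F$ to the subspace $\{F'\,;\,\phi^0\in M_{F'}\}$ has expectation $N\kappa=Kn=o(\tau^2)$. So some $F$ satisfies 5.9 and lies at distance less than $\tau$ from this subspace. By the density just proved, there is $F'\in\mathcal F^0$ at distance less than $\tau$ from $F$ such that $M_{F'}$ contains a frame. This $F'$ satisfies 4.4~(a) and (b).

Finally, let $\phi\in M_{F'}$ with $\|\phi^*\phi-I\|_2\le\delta$. Complete the frame $\phi(\phi^*\phi)^{-1/2}$ to a unitary matrix $g$ as in 5.9. Then $\zeta(F',g)$ is within $3\tau$ of each $\cG_u$. Let $g'$ be obtained from $g$ by replacing its first $J$ columns with $\phi$, which has the same image. If $\delta$ is small, uniform continuity near the unitary group shows that $\zeta(F',g')$ is within $4\tau$ of each $\cG_u$. It is good by Lemma 5.8, and Lemma 5.6 gives 4.4~(c). The divisor defined by $F'$ is therefore not $k$-big. Theorem 4.3 follows from Lemma 1.5.\qed

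\bigskip
\centerline{\large\bfseries References}
\medskip

{\small
\begin{list}{}{\setlength{\leftmargin}{2cm}\setlength{\labelwidth}{1.8cm}\setlength{\itemsep}{2pt}}
\item[{[BK24]}] B\'erczi, G., Kirwan, F.: \emph{Non-reductive geometric invariant theory and hyperbolicity.} Invent. Math. \textbf{235} (2024), 81--127.
\item[{[BD19]}] Brotbek, D., Deng, Y.: \emph{Kobayashi hyperbolicity of the complements of general hypersurfaces of high degree.} Geom. Funct. Anal. \textbf{29} (2019), 690--750.
\item[{[BR90]}] Br\"uckmann, P., Rackwitz, H.-G.: \emph{$T$-symmetrical tensor forms on complete intersections.} Math. Ann. \textbf{288} (1990), 627--635.
\item[{[Cad24]}] Cadorel, B.: \emph{Hyperbolicity of generic hypersurfaces of polynomial degree via Green--Griffiths jet differentials.} arXiv:2406.19003.
\item[{[CDDR24]}] Campana, F., Darondeau, L., Demailly, J.-P., Rousseau, E.: \emph{On the existence of logarithmic and orbifold jet differentials.} Ann. H. Lebesgue \textbf{7} (2024), 1--67. Statements are numbered as in the 2021 preprint arXiv:2109.00764.
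\item[{[CDR20]}] Campana, F., Darondeau, L., Rousseau, E.: \emph{Orbifold hyperbolicity.} Compos. Math. \textbf{156} (2020), 1664--1698.
\item[{[CZ04]}] Corvaja, P., Zannier, U.: \emph{On a general Thue's equation.} Amer. J. Math. \textbf{126} (2004), 1033--1055.
\item[{[DR20]}] Darondeau, L., Rousseau, E.: \emph{Quasi-positive orbifold cotangent bundles; pushing further an example by Junjiro Noguchi.} arXiv:2006.13515.
\item[{[Dem11]}] Demailly, J.-P.: \emph{Holomorphic Morse inequalities and the Green--Griffiths--Lang conjecture.} Pure Appl. Math. Q. \textbf{7} (2011), 1165--1208.
\item[{[Der24]}] D\'erand, C.: \emph{Hyperbolicity of smooth logarithmic and orbifold pairs in $\PP^n$.} arXiv:2406.04069.
\item[{[Div09]}] Diverio, S.: \emph{Existence of global invariant jet differentials on projective hypersurfaces of high degree.} Math. Ann. \textbf{344} (2009), 293--315.
\item[{[Ete23]}] Etesse, A.: \emph{On the Schmidt--Kolchin conjecture on differentially homogeneous polynomials. Applications to (twisted) jet differentials on projective spaces.} arXiv:2302.02634.
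\item[{[Kos93]}] Kostlan, E.: \emph{On the distribution of roots of random polynomials.} From Topology to Computation, Springer (1993), 419--431.
\item[{[Led01]}] Ledoux, M.: \emph{The concentration of measure phenomenon.} Math. Surveys Monogr. \textbf{89}, Amer. Math. Soc. (2001).
\item[{[Mer15]}] Merker, J.: \emph{Algebraic differential equations for entire holomorphic curves in projective hypersurfaces of general type: optimal lower degree bound.} Progr. Math. \textbf{308}, Birkh\"auser (2015), 41--142.
\item[{[Siu15]}] Siu, Y.-T.: \emph{Hyperbolicity of generic high-degree hypersurfaces in complex projective space.} Invent. Math. \textbf{202} (2015), 1069--1166.
\item[{[Ver18]}] Vershynin, R.: \emph{High-dimensional probability.} Cambridge University Press (2018).
\end{list}}

\end{document}
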